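# The Gabor frame set of every integrable window that decreases on both sides of a jump

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dai and Zhu determined the Gabor frame set of the Haar function. We determine, in closed form, the frame set of every bounded integrable window that is nonincreasing on $(-\infty,0)$ and on $(0,\infty)$. Up to translation and scalar multiples, this class contains the Haar function, the indicator of an interval, all real step functions with two adjacent steps, and all bounded integrable decreasing windows on a half-line. No symmetry, continuity or compact support is assumed.

## 1. Introduction

For $g\in L^2(\mathbb R)$ and $\alpha,\beta>0$ let
$$\mathcal G(g;\alpha,\beta)=\{e^{2\pi i m\beta x}g(x-n\alpha):m,n\in\mathbb Z\}.$$
The *frame set* $\mathcal F(g)$ consists of the pairs $(\alpha,\beta)$ for which this system is a frame for $L^2(\mathbb R)$. By the density theorem, $\mathcal F(g)\subset\{\alpha\beta\le1\}$. Fractions $p/q$ are always in lowest terms.

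### 1.1. Known results

* **The Haar function.** Let $H=\chi_{[0,1/2)}-\chi_{[-1/2,0)}$ and $\alpha\beta\le1$. Dai and Zhu [DZ] proved that $\mathcal G(H;\alpha,\beta)$ fails to be a frame in exactly three cases: $\alpha>1$; or $\alpha\beta\notin\mathbb Q$ and $\beta\in2\mathbb N$; or $\alpha\beta=p/q$ and, for some $n\ge1$,
$$|\beta-2n|<\frac{\gcd(n,p)}q\quad\text{or}\quad\Big|\frac1\alpha-2n\Big|<\frac{\gcd(n,q)-q+p}{p}.\tag{1}$$
* **The indicator of an interval.** After work of Janssen and of Gu and Han, Dai and Sun [DS] solved this "$abc$-problem" by a classification into fourteen cases.
* **One-sided windows.** Belov and Kulikov [BK1] found the frame set of continuous, strictly decreasing windows on $[0,x_0)$, $x_0\le\infty$, satisfying $g(x+t)\le q(t)g(x)$ with $q(t)<1$ for $t>0$. This condition forces exponential decay.
* **Herglotz functions.** Belov, Kulikov and Lyubarskii [BKL] proved that $\sum_l a_l/(x-iw_l)$, a finite sum with $a_l,w_l>0$, has frame set $\{\alpha\beta\le1\}$.

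There are partial results for step functions with steps of length $1/\beta$ [HL] and for compactly supported windows at irrational density [BK2]. The recent complete results for totally positive functions [TP] and the first Hermite function [FP] concern other classes. To my knowledge, the indicator and the Haar function are, up to trivial symmetries, the only step functions whose frame sets were known.

### 1.2. The main theorem

Let $\mathcal J$ be the class of real $g\in L^1\cap L^\infty$ that are nonincreasing on $(-\infty,0)$ and on $(0,\infty)$, normalized by $g(0+)-g(0-)=1$. Taking $g$ left-continuous, these are exactly the functions
$$g(u)=\mathbf 1(u>0)-\mathbb P(X<u),$$
where $X$ is a random variable with $X\neq0$ and $\mathbb E|X|<\infty$. The window $H/2$ corresponds to $X=\pm\frac12$ with equal probabilities, and $\chi_{[0,c)}$ corresponds to $X=c$.

For $\alpha\beta\le1$ put
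$$\xi=\frac X\alpha,\qquad L=\frac1{\alpha\beta},\qquad \Delta=L-1,\qquad 
\Sigma_N(\theta)=\sum_{l=1}^N\Big(l\theta-\frac{\lfloor l\theta\rfloor+\lceil l\theta\rceil}2\Big).$$
A *half-open* interval has the form $[u,v)$ or $(u,v]$. We use three definitions.

* $\xi$ is **short** if it lies almost surely (a.s.) in a half-open interval of length $1$ that contains $0$.
* An integrable integer-valued random variable $k$ is **degenerate** if $\mathbb Ek=0$, or if some integer $d\ge2$ divides $k$ a.s.
* Let $\alpha\beta=p/q$ and $b=q-p$. A **pattern** $(M,N,w,K)$ consists of integers $0\le N<M$ and $w\ge1$ with
$$p=Mw+Nb,$$
together with a set $K\subset\mathbb Z$. If $N\in\{0,M-1\}$, then $K=\mathbb Z$. Otherwise $K=M\mathbb Z\cup(\rho+M\mathbb Z)$ for some $\rho$ prime to $M$. The *centres* of the pattern are
$$\gamma_k=\frac{kq}M-2\Delta\,\Sigma_N\Big(\frac{kb}M\Big),\qquad k\in K.$$

**Theorem 1.** *Let $g\in\mathcal J$ and $\alpha\beta\le1$.*

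**(I)** *If $\alpha\beta$ is irrational, then $\mathcal G(g;\alpha,\beta)$ fails to be a frame if and only if one of the following holds:*

* *(a) $\xi$ is short;*
* *(b) $\beta X$ is integer-valued and degenerate;*
* *(c) for some integers $N,m$ with $1\le N<1/\Delta$ and $|m|\ge2$, $\xi$ is a.s. equal to the constant*
$$x_{N,m}=\frac{mL}{1-N\Delta}-2\Delta\,\Sigma_N\Big(\frac{m\Delta}{1-N\Delta}\Big).$$

**(II)** *If $\alpha\beta=p/q$, then $\mathcal G(g;\alpha,\beta)$ fails to be a frame if and only if there are a pattern, a $K$-valued random variable $k$ and a half-open interval $I\ni0$ such that $\xi-\gamma_k\in I$ a.s. and*
$$\text{either}\quad |I|=\frac{w-1}p,\qquad\text{or}\quad |I|=\frac wp\ \text{ and }k\text{ is degenerate.}$$

Each $p/q$ has only finitely many patterns. For $p<q$, the variable $k$ must be the integer nearest to $M\xi/q$ (Section 6). So (II) is a finite list of explicit conditions.

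### 1.3. Consequences

The Dai–Zhu theorem extends to every odd window in $\mathcal J$.

**Corollary 2.** *Let $g\in\mathcal J$ be odd and $\alpha\beta<1$. If $\alpha\beta\notin\mathbb Q$, the frame property fails exactly when $|X|<\alpha/2$ a.s. or $\beta X\in\mathbb Z$ a.s. If $\alpha\beta=p/q$, it fails exactly when*
$$\operatorname{dist}(\beta X,d\mathbb Z)<\frac d{2q}\ \text{ a.s. for some }d\mid p,\quad\text{or}\quad \operatorname{dist}\Big(\frac X\alpha,d\mathbb Z\Big)<\frac{d-q+p}{2p}\ \text{ a.s. for some }d\mid q.$$

For $X=\pm\frac12$ this gives (1), with $n=0$ corresponding to $\alpha>1$. The two steps of the Haar function may also be given arbitrary lengths and real heights.

**Corollary 3.** *Let $g=h_1\chi_{[-\ell_1,0)}+h_2\chi_{[0,\ell_2)}$, with $\ell_1,\ell_2>0$ and distinct nonzero real $h_1,h_2$. A multiple of a translate of $g$ lies in $\mathcal J$, so Theorem 1 determines $\mathcal F(g)$. In particular:*

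1. *For irrational $\alpha\beta<1$, the frame property fails exactly when $\alpha>\ell_1+\ell_2$, or when $\beta\ell_1,\beta\ell_2$ are integers and either $\int g=0$ or $\gcd(\beta\ell_1,\beta\ell_2)>1$.*
2. *Let $g=\chi_{[0,1/2)}-\lambda\chi_{[-1/2,0)}$ with $\lambda>0$, $\lambda\ne1$, and let $\alpha\beta=p/q<1$. The frame property fails exactly when $\alpha>1$ or, for some $n\ge1$,*
$$|\beta-2n|<\frac{\gcd(n,p)-\mathbf 1(n\mid p)}q\quad\text{or}\quad\Big|\frac1\alpha-2n\Big|<\frac{\gcd(n,q)-\mathbf 1(n\mid q)-q+p}p.$$

The next corollary removes the continuity and ratio hypotheses of [BK1]. Below the critical density, it also removes the hypothesis in the Herglotz theorem of [BKL] that all poles lie in one half-plane.

**Corollary 4.** *If $g\in\mathcal J$ is strictly decreasing on some interval of length greater than $\alpha$, then $\mathcal G(g;\alpha,\beta)$ is a frame for all $\beta<1/\alpha$. Moreover:*

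1. *Every bounded integrable window supported and strictly decreasing on $(0,\infty)$ has frame set $\{\alpha\beta\le1\}$.*
2. *Every finite sum $\sum_l a_l/(x-iw_l)$ with $a_l>0$ and $w_l\in\mathbb R\setminus\{0\}$ generates a frame whenever $\alpha\beta<1$.*

Theorem 1 also puts the classification of [DS] in closed form. For rational $\alpha\beta\le1$, the window $\chi_{[0,c)}$ fails exactly when
$$|c/\alpha-\gamma_k|<\big(w-\mathbf 1(|k|=1)\big)/p$$
for some pattern and some $k\in K$. For example, let $\beta=1$. For $\alpha=13/17$ and $(M,N,w)=(3,1,3)$ we get $\alpha\gamma_1=75/17$. For $\alpha=\pi/4$ we get $\alpha x_{3,1}=23-11\pi/2$. Both lengths occur among the worked examples of nonempty invariant sets in [DS].

### 1.4. Method and credit

Taking differences of rows of the Ron–Shen matrix and applying a maximum principle comes from [DZ]. Conjugating to a rotation by removing gaps comes from [DS]. Step 1 of Proposition 6 is Sjöstrand's commutator argument [Sj], and the passage to bounded null sequences follows [GRS].

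Two further ingredients handle a general law of $X$. The energy identity (7) turns an averaged equation into exact invariance for almost every value of $X$. The group-ring identity (14) then determines which values of $X$ can occur together. We do not use the classifications in [DS] or [DZ].

## 2. From frames to chains

After a dilation we may assume $\alpha=1$, $\beta=1/L$ and $X=\xi$. Let $\nu$ be the law of $\xi$.

Replacing $\xi$ by $-\xi$ replaces $g(u)$ by $\check g(u)=-g((-u)+)$. This preserves the frame property. It also preserves the conditions of Theorem 1, since $\gamma_{-k}=-\gamma_k$ and $x_{N,-m}=-x_{N,m}$. We use this symmetry freely.

For $t\in\mathbb R$ and a bounded sequence $c$ define
$$(A_tc)(n)=\sum_{j\in\mathbb Z}c_j\,g(n-t-jL),\qquad n\in\mathbb Z.$$
The Ron–Shen criterion [RS] says that $\mathcal G(g;1,1/L)$ is a frame if and only if there are $C_1,C_2>0$ such that, for almost every $t$,
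$$C_1\|c\|_2\le\|A_tc\|_2\le C_2\|c\|_2\qquad(c\in\ell^2).\tag{2}$$
We have $|g(u)|\le\Theta(u):=\mathbb P(|\xi|\ge|u|)$. The function $\Theta$ is bounded, integrable and nonincreasing in $|u|$. By Schur's test, the $A_t$ are uniformly bounded on $\ell^2$ and on $\ell^\infty$. So only the lower bound in (2) is at issue.

Put $(Q_xc)(n)=c_j$ if $\lfloor t+jL+x\rfloor=n$, and $(Q_xc)(n)=0$ if there is no such $j$. There is at most one such $j$, because $L\ge1$. Since
$$g(n+1-z)-g(n-z)=\mathbf 1(\lfloor z\rfloor=n)-\mathbb P(\lfloor z+\xi\rfloor=n),$$
we obtain
$$(A_tc)(n+1)-(A_tc)(n)=(Q_0c)(n)-\int (Q_xc)(n)\,d\nu(x).\tag{3}$$

**Definition.** A *chain* is a set $Z=\{z_i\}_{i\in\mathbb Z}$ with $z_i<z_{i+1}$, contained in a coset $t+L\mathbb Z$, such that $\lfloor Z+x\rfloor=\lfloor Z\rfloor$ for $\nu$-a.e. $x$.

For such $x$, the sequences $\lfloor z_i+x\rfloor$ and $\lfloor z_i\rfloor$ are strictly increasing and have the same range. Hence there is a unique integer $k(x)$, the *label*, with
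$$\lfloor z_i+x\rfloor=\lfloor z_{i+k(x)}\rfloor\qquad(i\in\mathbb Z).\tag{4}$$
The label is nondecreasing in $x$, and $|k(x)|\le|x|+1$. We call the chain *degenerate* if $k(\xi)$ is degenerate. By (4), for every integer $n$,
$$\sum_i g(n-z_i)=\mathbb E\sum_i\big(\mathbf 1(z_i<n)-\mathbf 1(z_{i+k(\xi)}<n)\big)=\mathbb E\,k(\xi).\tag{5}$$
We identify sequences $(c_j)$ with functions on $t+L\mathbb Z$.

**Lemma 5.** *The system is not a frame in each of the following cases:*

1. *$\xi$ is short.*
2. *Some coset contains two disjoint chains with bounded gaps and the same label.*
3. *There is a degenerate chain with bounded gaps.*

*Proof.* Suppose the system is a frame. For finitely supported $c$, the function $t\mapsto\|A_tc\|_2$ is right-continuous by dominated convergence. So (2) holds for such $c$ and every $t$.

In case 1 we may assume $\xi\in[-\tau,1-\tau)$ with $0\le\tau<1$. Then $g(n-\tau)=0$ for all $n$, so $A_\tau\delta_0=0$, a contradiction.

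In case 2 let $c$ be the difference of the indicators of the two chains. In case 3 take $c=\mathbf 1_Z$ if $\mathbb Ek=0$. If instead $d\ge2$ divides $k$, then $\{z_{di}\}$ and $\{z_{di+1}\}$ are chains with label $k/d$, and we are in case 2. In all these cases $A_tc=0$ by (5), $c$ takes values in $\{0,\pm1\}$, and its support has bounded gaps.

Let $c^R$ be the restriction of $c$ to $[-R,R]$. Then $\|c^R\|_2^2\ge\varepsilon R$ for some $\varepsilon>0$ and all large $R$. Put $\Psi(v)=2\sum_{i\ge0}\Theta(v+i)$, which tends to $0$ as $v\to\infty$. Using $A_tc^R=-A_t(c-c^R)$ in the rows $|n|\le R$, and the direct bound in the other rows, we get
$$\|A_tc^R\|_1\le\sum_{|n|\le R}\Psi(R-|n|)+\sum_{|t+jL|\le R}\Psi(R-|t+jL|)=o(R).$$
Since $\|A_tc^R\|_\infty$ is bounded, $\|A_tc^R\|_2^2=o(R)$. This contradicts (2). ∎

**Proposition 6.** *If the system is not a frame, then $\xi$ is short, or one of $\xi$ and $-\xi$ has a degenerate chain.*

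*Proof.* **Step 1: approximate null sequences.** Let $\eta$ be the infimum of $\|A_tc\|_\infty$ over all $t$ and all real $c$ with $\|c\|_\infty=1$. We show that $\eta=0$.

Suppose $\eta>0$. For $R\ge1$ let $\varphi_m(u)=\max(0,1-|u/R-m|)$, so that $\sum_m\varphi_m=1$. Fix $t$ and a real $c\in\ell^2$. Put $U_m=\|\varphi_mc\|_\infty$ and $V_m=\|\varphi_mA_tc\|_\infty$. With $z$ running over $t+L\mathbb Z$,
$$A_t(\varphi_mc)(n)=\varphi_m(n)(A_tc)(n)+\sum_{m'}\sum_z g(n-z)\big(\varphi_m(z)-\varphi_m(n)\big)\varphi_{m'}(z)c(z).$$
Therefore $\eta U_m\le V_m+\sum_{m'}\epsilon_{m-m'}U_{m'}$, where
$$\epsilon_l=\begin{cases}\sup_u\sum_j\Theta(u-jL)\min(1,|u-jL|/R),&|l|\le2,\\ 3R\,\Theta((|l|-2)R),&|l|\ge3.\end{cases}$$
As $R\to\infty$, the first expression tends to $0$; to see this, split the sum at $|u-jL|=\sqrt R$. Also $\sum_{|l|\ge3}\epsilon_l\le12\int_{R/2}^\infty\Theta\to0$.

Fix $R$ with $\sum_l\epsilon_l\le\eta/2$. Young's inequality gives $\|U\|_2\le2\|V\|_2/\eta$. Since $\|c\|_2^2\le6R\|U\|_2^2$ and $\|V\|_2\le\|A_tc\|_2$, the lower bound in (2) follows for real $c$. It follows for complex $c$ because $A_t$ is real. This is a contradiction.

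**Step 2: limits.** Let $t_r\in[0,1]$, and let $c^{(r)}$ be real with $\|c^{(r)}\|_\infty\le1$. Along a subsequence, $c^{(r)}\to c$ pointwise and $t_r\to t$, with $t_r$ either nonincreasing or strictly increasing. By dominated convergence, $(A_{t_r}c^{(r)})(n)$ tends to $(A_tc)(n)$ in the first case and to $-(\check A_{-t}\check c)(-n)$ in the second. Here $\check c_j=c_{-j}$, and $\check A$ is the operator belonging to $-\xi$. The same holds for the squared sequences.

Any pair $(t,c)$ can be recentred at an index $j_0$: replace $c_j$ by $c_{j+j_0}$ and $t$ by the fractional part of $t+j_0L$. This shifts $A_tc$ by $\lfloor t+j_0L\rfloor$. So by Step 1 we can arrange that $c_0^{(r)}\to1$ and $\|A_{t_r}c^{(r)}\|_\infty\to0$. After replacing $\xi$ by $-\xi$ if necessary, the limit gives $t$ and a real $c$ with
$$A_tc=0,\qquad c_0=1=\|c\|_\infty.\tag{6}$$

**Step 3: the maximum principle.** By (3) and (6), $Q_0c=\int Q_xc\,d\nu(x)$. Let $Z_1=\{z:c(z)=1\}$. An average of numbers at most $1$ equals $1$ only if almost all of them equal $1$. Hence $\lfloor Z_1\rfloor\subset\lfloor Z_1+x\rfloor$ for a.e. $x$.

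If $Z_1$ is finite, these two sets are equal. Then $z=\min Z_1$ satisfies $\lfloor z+x\rfloor=\lfloor z\rfloor$ for a.e. $x$, so $\xi$ is short. We may therefore assume that $Z_1$ is infinite.

**Step 4: energy.** Apply (3) to $c^2$ and use $Q_0c=\int Q_xc\,d\nu$. Every solution of (6) satisfies
$$(A_tc^2)(n)-(A_tc^2)(n+1)=\int\big((Q_xc)(n)-(Q_0c)(n)\big)^2\,d\nu(x).\tag{7}$$
Thus the bounded sequence $A_tc^2$ is monotone and has limits at $\pm\infty$. Recentre at points of $Z_1$ tending to $+\infty$ or to $-\infty$, and apply Step 2 again. We obtain a solution of (6), for $\xi$ or $-\xi$, for which $A_tc^2$ is constant. By (7), it satisfies $Q_xc=Q_0c$ for a.e. $x$.

Consequently $Z=\{z:c(z)\ne0\}$ satisfies $\lfloor Z+x\rfloor=\lfloor Z\rfloor$ for a.e. $x$. If $Z$ has a least or a greatest element, then $\xi$ is short, as in Step 3. Otherwise $Z$ is a chain, and $c(z_{i+k(x)})=c(z_i)$ for all $i$ and a.e. $x$.

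Suppose no $d\ge2$ divides $k(\xi)$ a.s. Then the values that $k(\xi)$ takes with positive probability generate $\mathbb Z$, so $c=\mathbf 1_Z$. Now (5) and (6) give $\mathbb Ek(\xi)=0$. So the chain is degenerate in either case. ∎

**Proof of Theorem 1 for $\alpha\beta=1$.** The only pattern is $(1,0,1,\mathbb Z)$, and $\gamma_k=k$. Up to the sign of $\xi$, condition (II) says that $\kappa=\lfloor t+\xi\rfloor$ is degenerate for some $t\in[0,1)$. The set $t+\mathbb Z$ is a chain with label $\kappa$, so this condition is sufficient by Lemma 5.

Conversely, if $\xi$ is short, the condition holds with $\kappa=0$. If $Z\subset t+\mathbb Z$ is a degenerate chain, then $Z+\kappa=Z$ a.s. Either some $d\ge2$ divides $\kappa$ a.s., or $Z=t+\mathbb Z$ and $\kappa$ is its label. In both cases $\kappa$ is degenerate. ∎

## 3. Chains and circle maps

From now on $\Delta>0$. Define
$$F_x(y)=y+\Delta\lfloor y+x\rfloor.$$
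This function is strictly increasing, and $F_x(y+1)=F_x(y)+L$. If $z=t+jL$ and $y=z-j=t+j\Delta$, then $\Delta\lfloor z+x\rfloor=F_x(y)-t$. Hence the points $z_i=t+j_iL$ satisfy (4) if and only if the points $y_i=t+j_i\Delta$ satisfy
$$F_x(y_i)=F_0(y_{i+k(x)})\qquad(i\in\mathbb Z).\tag{8}$$

Given a chain, let $S\subset\mathbb R\setminus\{0\}$ be a set of full $\nu$-measure on which (8) holds, and put $Y=\{y_i\}+\mathbb Z$. For $x\in S$ we have $F_x(Y)=F_0(Y)$. So $T_x=F_0^{-1}\circ F_x$ is an increasing bijection of $Y$ that commutes with integer translations. It satisfies $T_xy_i=y_{i+k(x)}$ and
$$T_xy+\Delta\lfloor T_xy\rfloor=y+\Delta\lfloor y+x\rfloor\qquad(y\in Y).\tag{9}$$

Poincaré's construction of the rotation number applies to $T=T_x$. The sequence $\lceil T^ny-y\rceil$ is subadditive, so $\theta=\theta(x)=\lim_{n\to\infty}(T^ny-y)/n$ exists. By monotonicity it is finite and independent of $y$. Iterating an inequality $T^ny+m\le y$, or its reverse, shows that for all $n,m\in\mathbb Z$ and $y\in Y$,
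$$n\theta+m>0\ \Rightarrow\ T^ny+m>y,\qquad n\theta+m<0\ \Rightarrow\ T^ny+m<y.\tag{10}$$
In particular, $|T^ny-y-n\theta|\le1$.

**Lemma 7.** *Suppose the chain is degenerate, the set $Y\cap(t+\Delta\mathbb Z)$ has upper density at most $\sigma$, and $\sigma\theta(x)\in\mathbb Z$ for all $x\in S$. Then $\sigma\theta(\xi)$ is degenerate.*

*Proof.* If $k=0$ on $S$, then $\theta=0$ on $S$ and we are done. Otherwise, $T_x^ny_0=y_{nk(x)}$ shows that $y_i=\lambda i+O(1)$ for some $\lambda>0$, and that $\theta(x)=\lambda k(x)$ on $S$. The density bound gives $\sigma\lambda\ge1$.

If $\mathbb Ek=0$, then $\mathbb E\sigma\theta=0$. If the essential values of $k$ generate $d\mathbb Z$ with $d\ge2$, then those of $\sigma\theta$ generate $\sigma\lambda d\,\mathbb Z$, and $\sigma\lambda d$ is an integer at least $2$. ∎

## 4. Rational density

Let $\alpha\beta=p/q<1$, so that $L=q/p$ and $\Delta=b/p$. The integer $b$ is prime to $p$ and to $q$.

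### 4.1. Two computations

Let $0\le N<M$ with $\gcd(b,M)=1$. Let $\rho$ and $K$ be as in the definition of a pattern, with $\rho=1$ if $N\in\{0,M-1\}$. Put
$$B=\{l\rho b:1\le l\le N\}\subset(\mathbb Z/M\mathbb Z)\setminus\{0\}.$$
If $\omega$ is an element of a commutative ring with $\omega^M=1$, then
$$(1-\omega^{kb})\sum_{i\in B}\omega^i=\omega^{kb}-\omega^{(N+1)kb}\qquad(k\in K).\tag{11}$$
Both sides vanish if $N=0$ or $M\mid k$. If $N=M-1$, then $B$ consists of all nonzero residues and both sides equal $\omega^{kb}-1$. If $k\equiv\rho$, the left side telescopes.

For a pattern, $\gcd(b,M)=1$ holds automatically, and $q=Mw+(N+1)b$. Put $h=w/p$, so that $Mh+N\Delta=1$. Define $(v_i)_{i\in\mathbb Z}$ by
$$v_0=0,\qquad v_{-i}-v_{-i-1}=h+\Delta\mathbf 1_B(i).$$
Then $v_{i+M}=v_i+1$.

**Lemma 8.** *For $k\in K$ we have $kq\notin B$ and $v_{-kq}=-\gamma_k$.*

*Proof.* If $N=0$, then $B=\emptyset$ and $v_i=i/M$. If $N=M-1$ or $M\mid k$, then $M\mid kq$. In these two cases $\Sigma_N(kb/M)=0$, because the summand is an odd $1$-periodic function of $l\theta$. So the claim holds.

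It remains to treat $k\equiv\rho\pmod M$. Then $B=\{lkb:1\le l\le N\}$ and $kq\equiv(N+1)kb\notin B$. Put $\theta=kb/M$. For every integer $s$,
$$-v_{-s}=sh+\Delta\sum_{l=1}^N\big(\lceil s/M-l\theta\rceil+\lfloor l\theta\rfloor\big),$$
since both sides vanish at $s=0$ and have the same increments. For $s=kq$ we have $s/M=kw+(N+1)\theta$. Replacing $l$ by $N+1-l$ in the ceilings, the sum becomes
$$Nkw+\sum_{l=1}^N(\lceil l\theta\rceil+\lfloor l\theta\rfloor)=Ns/M-2\Sigma_N(\theta).$$
Since $Mh+N\Delta=1$, we get $-v_{-s}=s/M-2\Delta\Sigma_N(\theta)=\gamma_k$. ∎

### 4.2. Necessity in (II)

If $\xi$ is short, use the pattern $(1,0,p,\mathbb Z)$ and $k=0$. By Proposition 6 and symmetry, we may therefore assume that $\xi$ has a degenerate chain.

**The gap equation.** The set $Y$ is a $1$-periodic subset of $t+\frac1p\mathbb Z$. Enumerate it increasingly as $(u_i)$, with $u_{i+P}=u_i+1$ and $u_{-1}<0\le u_0$. For $x\in S$ define integers $r=r(x)$ and $s=s(x)$ by
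$$T_xu_i=u_{i+r},\qquad u_{-s-1}+x<0\le u_{-s}+x.$$
Then $\lfloor u_i\rfloor=\lfloor i/P\rfloor$ and $\lfloor u_i+x\rfloor=\lfloor(i+s)/P\rfloor$. So (9) reads
$$u_{i+r}+\Delta\Big\lfloor\frac{i+r}P\Big\rfloor=u_i+\Delta\Big\lfloor\frac{i+s}P\Big\rfloor\qquad(i\in\mathbb Z).\tag{12}$$
Let $G(i)=u_{-i}-u_{-i-1}$, and let $\Gamma=\sum_{i\bmod P}G(i)\zeta^i$ in the ring $\mathbb R[\zeta]/(\zeta^P-1)$. Summing (12) over $0\le i<P$ gives $r+\Delta r=\Delta s$. Taking first differences in (12) gives
$$G(i-r)+\Delta\mathbf 1(i\equiv r)=G(i)+\Delta\mathbf 1(i\equiv s),$$
with congruences modulo $P$. Thus (12) is *equivalent* to the two equations
$$qr=bs,\qquad(1-\zeta^r)\Gamma=\Delta(\zeta^r-\zeta^s).\tag{13}$$

**Compatibility of two values.** The second equation can be written as $(1-\zeta^r)(\Gamma+\Delta)=\Delta(1-\zeta^s)$. For $x,x'\in S$ it follows that $(1-\zeta^r)(1-\zeta^{s'})=(1-\zeta^{r'})(1-\zeta^s)$, that is,
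$$\zeta^r+\zeta^{s'}+\zeta^{r'+s}=\zeta^{r'}+\zeta^s+\zeta^{r+s'}.\tag{14}$$
So the two triples of exponents agree as multisets modulo $P$.

Call $x$ *active* if $r\not\equiv0$. If $x$ is not active, then $s\equiv0$ by (13). Suppose $x$ and $x'$ are both active. Then $s'\not\equiv r+s'$, which leaves two possibilities.

* If $s'\equiv r'$, then $\{r,r'+s\}\equiv\{s,r+r'\}$, which forces $r\equiv s$.
* If $s'\equiv s$, then $\{r,r'+s\}\equiv\{r',r+s\}$, which forces $r\equiv r'$ or $s\equiv0$.

Thus two active points both have $s\equiv r$, or both have $s\equiv0$, or have the same residues $(r,s)$. Hence one of the following holds.

* **(A)** $s\equiv r$ throughout $S$.
* **(B)** $s\equiv0$ throughout $S$.
* **(C)** Active points exist, they all have the same residues $(r_0,s_0)$, and $0,r_0,s_0$ are distinct modulo $P$.

**The pattern.** Let $D$ be the greatest common divisor of $P$ and all the $r(x)$, and put $M=P/D$. Reducing (13) modulo $\zeta^D-1$ shows that $D\mid s$. Since $qr=bs$ and $\gcd(b,q)=1$, there is an integer $\kappa=\kappa(x)$ with
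$$r=D\kappa b,\qquad s=D\kappa q.$$
The definition of $D$ gives $\gcd(b,M)=1$.

In case (A) put $N=0$, and in case (B) put $N=M-1$. In case (C), $r_0$ generates $D\mathbb Z/P\mathbb Z$, so $s_0\equiv(N+1)r_0$ for some $1\le N\le M-2$. In that case let $\rho$ be the value of $\kappa$ at an active point; it is prime to $M$. In all three cases,
$$\kappa(x)\in K\quad\text{and}\quad s(x)\equiv(N+1)r(x)\pmod P\qquad(x\in S).$$

By (13), and by (11) with $\omega=\zeta^D$, the element $\Gamma-\Delta\sum_{i\in B}\zeta^{Di}$ is annihilated by every $1-\zeta^{r(x)}$. Hence
$$G(i)=G_0(i)+\Delta\mathbf 1_{DB}(i),$$
where $G_0$ is $D$-periodic. Since $0\notin B$, we have $G=G_0$ on $\{0,\dots,D-1\}$. All gaps of $Y$ are positive multiples of $1/p$, so
$$G(0)+\dots+G(D-1)=w/p$$
for an integer $w\ge D$. Summing all $P$ gaps gives $1=Mw/p+N\Delta$. Thus $(M,N,w,K)$ is a pattern, and $u_{Di}=u_0+v_i$ for all $i$.

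**The position of $x$.** Lemma 8 gives $u_{-s}=u_0-\gamma_\kappa$ and $G(s)=G(0)$. The definition of $s$ now says that
$$x-\gamma_{\kappa(x)}\in I_0:=[-u_0,-u_{-1}).$$
This interval contains $0$ and has length $G(0)$.

If $D\ge2$, then $|I_0|\le(w-1)/p$. Enlarging $I_0$ gives the first alternative in (II).

If $D=1$, then $|I_0|=w/p$. The points $t+j\Delta$, $0\le j<p$, are distinct modulo $1$, and $p\Delta=b$. So $Y\cap(t+\Delta\mathbb Z)$ has density at most $\sigma=P/b$. Since $\theta(x)=r/P$, we have $\sigma\theta=\kappa$. By Lemma 7, $\kappa(\xi)$ is degenerate. This is the second alternative. ∎

### 4.3. Sufficiency in (II)

Fix a pattern and $\tau\in[0,h)$. Put $I_\tau=[-\tau,h-\tau)$, $u_i=\tau+v_i$ and $P=M$. Then $u_{-1}<0\le u_0$.

Let $k\in K$ and $x\in\gamma_k+I_\tau$. By Lemma 8, $u_{-s-1}+x<0\le u_{-s}+x$ with $s=kq$. Take $r=kb$. Then (13) holds, by (11) and the congruence $q\equiv(N+1)b\pmod M$. Therefore (12) holds, which means that $F_x(u_i)=F_0(u_{i+kb})$ for all $i$.

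The points $y_i=u_{ib}$ lie in $\tau+\Delta\mathbb Z$, because $bh=w\Delta$. They increase strictly, have bounded gaps, and satisfy (8) with label $k$. So whenever $\xi-\gamma_k\in I_\tau$ a.s., we obtain a chain $Z_\tau\subset\tau+L\mathbb Z$ with bounded gaps and label $k$. Since $z_i-y_i\in\mathbb Z$, we also have $Z_\tau\subset\tau+\{v_i:i\in\mathbb Z\}$.

Now assume the condition in (II). By symmetry we may take $I$ closed on the left, with left endpoint $-\tau$.

If $|I|=h$ and $k$ is degenerate, apply Lemma 5(3) to $Z_\tau$.

If $|I|=h-1/p$, then $w\ge2$, the number $\tau'=\tau+1/p$ lies in $[0,h)$, and $I=I_\tau\cap I_{\tau'}$. Choose $n\in\mathbb Z$ with $q\mid np+1$, so that $n+1/p\in L\mathbb Z$. Then $Z_\tau$ and $Z_{\tau'}+n$ are chains in the same coset with the same label. They are disjoint, because the gaps of $(v_i)$ are at least $2/p$. Apply Lemma 5(2). ∎

## 5. Irrational density

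Now $\Delta$ is irrational. For integers $0\le N<1/\Delta$ and $m\ne0$ put
$$\theta=\frac{m\Delta}{1-N\Delta},\qquad s=\frac{L\theta}\Delta=m+(N+1)\theta,$$
$$\psi(u)=\psi_{N,m}(u)=(1-N\Delta)u+\Delta\sum_{l=1}^N\big(\lfloor u+l\theta\rfloor-\lfloor l\theta\rfloor\big).$$
The function $\psi$ is strictly increasing and right-continuous, with $\psi(0)=0$ and $\psi(u+1)=\psi(u)+1$. As in Lemma 8,
$$-\psi(-s)=(1-N\Delta)s+\Delta\big(Ns-2\Sigma_N(\theta)\big)=x_{N,m},$$
where $x_{0,m}=mL$. Hence $\lfloor\psi(u)\rfloor=\lfloor u\rfloor$ and $\lfloor\psi(u)+x_{N,m}\rfloor=\lfloor u+s\rfloor$. Telescoping gives
$$\psi(u+\theta)+\Delta\lfloor u+\theta\rfloor=\psi(u)+\Delta\lfloor u+s\rfloor.$$
Therefore
$$F_0(\psi(u+\theta))=F_{x_{N,m}}(\psi(u))\qquad(u\in\mathbb R).\tag{15}$$

### 5.1. Sufficiency in (I)

Case (a) is Lemma 5(1). In case (b), $L\mathbb Z$ is a chain with the degenerate label $\xi/L=\beta X$. In case (c), the points $y_i=\psi(i\theta/m)$ lie in $\Delta\mathbb Z$, increase strictly and have bounded gaps. By (15) they define a chain with constant label $m$, which is degenerate since $|m|\ge2$. Lemma 5(3) applies in both cases. ∎

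### 5.2. Necessity in (I)

We may assume that $\xi$ is not short and has a degenerate chain. Then $k(x)\ne0$ for some $x\in S$. Fix any such $x$, and write $T=T_x$ and $\theta=\theta(x)$. We have $\theta\ne0$, because $|y_{nk(x)}-y_0|\ge|n|\Delta$.

**Step 1: $\theta$ is irrational.** Suppose $n\theta=a\in\mathbb Z$ with $n\ge1$; then $a\neq0$. The orbits of the map $y\mapsto T^ny-a$ are monotone, and they are bounded by (10). By (9), their steps lie in $\Delta\mathbb Z-a$. This set has positive distance from $0$, a contradiction.

**Step 2: $x=x_{N,m}$ for some $N$ and $m$.** Fix $y\in Y$. By (10), the map $n\theta+n'\mapsto T^ny+n'$ is strictly increasing on the dense group $\theta\mathbb Z+\mathbb Z$. Extend it to a strictly increasing function $\phi$ on $\mathbb R$ with $\phi(u+1)=\phi(u)+1$. Translate the variable so that $\phi$ changes sign at $0$.

There is then a coset $\Omega$ of $\theta\mathbb Z+\mathbb Z$ such that $y\in\phi(\Omega)\subset Y$ and $T\phi(u)=\phi(u+\theta)$ on $\Omega$. Let $-s$ be the point at which $\phi+x$ changes sign. By (9),
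$$\phi(u+\theta)+\Delta\lfloor u+\theta\rfloor=\phi(u)+\Delta\lfloor u+s\rfloor$$
on a dense set. Both sides are monotone, so this holds almost everywhere. Integrating over $[0,1]$ gives $L\theta=\Delta s$. Differentiating shows that the probability measure $\mu=d\phi$ on $\mathbb R/\mathbb Z$ satisfies
$$\mu(\cdot+\theta)+\Delta\delta_{-\theta}=\mu+\Delta\delta_{-s}.\tag{16}$$

The masses $a_l=\mu(\{-l\theta\})$ are nonnegative and tend to $0$ as $l\to\pm\infty$. By (16),
$$a_l-a_{l-1}=\Delta\mathbf 1(l=1)-\Delta\mathbf 1(l\theta-s\in\mathbb Z).$$
This forces $s=m+(N+1)\theta$ with integers $m$ and $N\ge0$, and $a_l=\Delta\mathbf 1(1\le l\le N)$.

By (16) again, the nonnegative measure $\mu-\Delta\sum_{l=1}^N\delta_{-l\theta}$ is invariant under the irrational rotation by $\theta$. So it equals $1-N\Delta$ times Lebesgue measure. In particular $N\Delta\le1$, and the inequality is strict because $\Delta$ is irrational. The relation $L\theta=\Delta s$ now gives $\theta=m\Delta/(1-N\Delta)$.

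The function $\phi$ is continuous at $0$ and at $-s$, so $\phi(0)=0$ and $\phi(-s)=-x$. Hence $\phi=\psi_{N,m}$ away from the jumps, and $x=x_{N,m}$.

In fact $\phi=\psi_{N,m}$ on all of $\Omega$. Indeed, if $\Omega$ contains a jump point, then $\Omega=\theta\mathbb Z+\mathbb Z$. Both functions then vanish at $0$, commute with integer translations and satisfy (15) on $\Omega$. They agree there because $F_0$ and $F_x$ are injective.

**Step 3: comparing values of $\xi$.** The numbers $\theta$ and $s=L\theta/\Delta$ do not depend on $y$, so neither do $N$ and $m$. Consequently
$$\overline Y=\overline{\psi_{N,m}(\mathbb R)}.$$
Modulo $1$, this set is the complement of $N$ disjoint open intervals of length $\Delta$. It contains a neighbourhood of $0$.

The set $Y$ therefore determines $N$. It also determines the jump set $\{-\theta,\dots,-N\theta\}$ modulo $1$, because
$$|\overline Y\cap[0,\psi_{N,m}(u)]|=(1-N\Delta)u\qquad(u\ge0).$$

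If $k(x')=0$ for some $x'\in S$, then $\lfloor y+x'\rfloor=\lfloor y\rfloor$ on $Y$. Since $x'\ne0$, this fails for $y\in Y$ close to $0$ and of sign opposite to $x'$. So Steps 1 and 2 apply to every $x\in S$. They give $x=x_{N,m(x)}$, with a common $N$ and with $m(x)\ne0$.

By Weyl's equidistribution theorem, $Y\cap(t+\Delta\mathbb Z)$ has upper density at most $\sigma=(1-N\Delta)/\Delta$. Since $\sigma\theta(x)=m(x)$, Lemma 7 shows that $m(\xi)$ is degenerate.

If $N=0$, then $\xi=m(\xi)L$, which is (b).

Let $N\ge1$, and let $\theta,\theta'$ belong to two points of $S$. Their jump sets coincide, so $\theta'\equiv l\theta$ and $\theta\equiv l'\theta'$ modulo $1$ for some $l,l'\ge1$. Irrationality gives $ll'=1$. Thus
$$\theta-\theta'=\frac{(m-m')\Delta}{1-N\Delta}\in\mathbb Z,$$
and so $m=m'$. Hence $m(\xi)$ is a nonzero degenerate constant, that is, $|m|\ge2$. This is (c), and Theorem 1 is proved. ∎

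## 6. Proofs of the corollaries

Let $p<q$ and suppose the condition in (II) holds. Since $|2\Sigma_N|\le N$,
$$\Big|\xi-\frac{kq}M\Big|<\frac{w+Nb}p\le\frac q{2M}.$$
For $M=1$, the last inequality says $q\ge2$. For $M\ge2$, it follows from $pq\ge(Mw+Nb)^2\ge2Mw+2MNb$. So $k$ is the unique integer nearest to $M\xi/q$. In particular, $k$ is an odd function of $\xi$.

**Proof of Corollary 2.** Here $\xi$ is symmetric. In (I), condition (a) means $|\xi|<\frac12$ a.s., condition (b) means $\beta X\in\mathbb Z$ a.s., and (c) is impossible.

In (II), $k$ is symmetric and hence degenerate. So it suffices to consider $|I|=w/p$. If $1\le N\le M-2$, then $M\ge3$ and $k\in K\cap(-K)=M\mathbb Z$ a.s. Then $\gamma_k\in q\mathbb Z$, and the pattern can be replaced by $(1,0,p,\mathbb Z)$. Two families of patterns remain:

* $N=0$, with $w=d$ a divisor of $p$ and $\gamma_k=kdL$;
* $N=M-1$, with $d=q/M$ a divisor of $q$, $w=d-b>0$ and $\gamma_k=kd$.

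The symmetric variable $\xi-\gamma_k$ lies a.s. in a half-open interval of length $w/p$ containing $0$ if and only if $|\xi-\gamma_k|<w/(2p)$ a.s. This gives the two stated conditions. ∎

For the Haar function at $\alpha\beta=1$ we have $\xi=\pm\beta/2$. If $\beta$ is not an odd integer, the integer nearest to $\xi$ has mean zero, and the system is not a frame. If $\beta=2n+1$, then $k$ takes the values $\{n,-n-1\}$ or $\{n+1,-n\}$. It is then not degenerate, and the system is a frame. This recovers the remaining case of [DZ].

**Proof of Corollary 3.** The three jumps of $g$ are real and nonzero, and they sum to zero. So one of them has sign opposite to the other two. Translate that jump to $0$ and divide by it. The result lies in $\mathcal J$, and $X$ takes two values. Since $\mathbb EX$ is the integral of the normalized window, part 1 follows directly from (I).

In part 2, $X=\pm\frac12$ with unequal probabilities. The set of values of $X$ is symmetric, so the reduction to the two families above still applies. The label takes values $\pm k$ with $k\ge0$, and it is degenerate exactly when $k\ne1$. So (II) becomes
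$$\Big|\frac1{2\alpha}-\gamma_k\Big|<\frac{w-\mathbf 1(k=1)}{2p}.$$
The case $k=0$ gives $\alpha>1$. For $k\ge1$ put $n=kd$. The maximum of $d-\mathbf 1(d=n)$ over the common divisors $d$ of $n$ and $p$ is $\gcd(n,p)-\mathbf 1(n\mid p)$. The same holds with $q$ in place of $p$. This gives the two stated inequalities. ∎

**Proof of Corollary 4.** The support of $\nu$ contains an interval of length greater than $1$. This excludes all three cases of (I). In (II) with $p<q$, Lemma 8 shows that distinct centres are at least $qh\ge2h$ apart, while $|I|\le h\le1$. So the closure of $\bigcup_k(\gamma_k+I)$ contains no interval of length greater than $1$, and (II) is excluded too.

In part 1 only the case $\alpha\beta=1$ remains. There $k\ge0$, and $k$ takes every large integer value with positive probability. So $k$ is not degenerate.

In part 2, the Fourier transform of the window is $-2\pi i$ times
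$$\sum_{w_l<0}a_le^{2\pi w_lu}\,\mathbf 1(u>0)-\sum_{w_l>0}a_le^{2\pi w_lu}\,\mathbf 1(u<0).$$
This is a multiple of a member of $\mathcal J$ that is strictly decreasing on a half-line. The Fourier transform preserves the frame property and interchanges $\alpha$ and $\beta$. ∎
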